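\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gnm}{\mathcal G_{n,m}}
\newcommand{\Cnm}{\mathcal C_{n,m}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tri}{\mathrm{tri}}

\title{Graphs of given order and size having maximum $A_\alpha$-spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho_\alpha(G)$ be the largest eigenvalue of
$\alpha D(G)+(1-\alpha)A(G)$. Maximizing $\rho_\alpha$ over all graphs, or
all connected graphs, of order $n$ and size $m$ includes the problems of
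Brualdi--Hoffman and Brualdi--Solheid ($\alpha=0$) and the signless
Laplacian problem of Chang and Tam ($\alpha=1/2$). We treat every
$\alpha\in(0,1)$ and every edge density.

First, for all $n$, $m$ and $\alpha$, we prove that $\rho_\alpha(G)$ is at
most the larger of the values for a clique and a complete split graph with
$m$ edges, where block sizes may be real. We find all cases of equality and
the exact point where the two values cross. It has edge density
$4\alpha^2/(1+\alpha^2)^2+o(1)$.

Second, for fixed $\alpha$, large $n$ and every $m\ge n-1$, we show that each
extremal graph is one of eight explicit graphs that do not depend on
$\alpha$. In the connected problem, it is such a graph joined to one vertex.
The quasi-star, the quasi-complete graph and their two triangle companions
suffice when $1/\sqrt7<\alpha<\sqrt2-1$. They do not suffice for any
$\alpha$ outside the closure of this interval.
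\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph with adjacency matrix $A(G)$ and degree matrix
$D(G)$. Nikiforov~\cite{Nik} introduced the matrices
$A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$. The largest eigenvalue
$\rho_\alpha(G)$ is the \emph{$A_\alpha$-spectral radius} of $G$. Thus
$\rho_0$ is the adjacency spectral radius and $2\rho_{1/2}$ is the signless
Laplacian spectral radius. We write $\Gnm$ for the set of graphs with $n$
vertices and $m$ edges, and $\Cnm$ for the set of connected ones. A graph is
\emph{$\alpha$-maximal} in one of these families if it maximizes
$\rho_\alpha$ there.

For $\alpha=0$ both problems are solved. Stanley~\cite{Sta} proved that
$\rho_0(G)\le\kappa$, where $m=\kappa(\kappa+1)/2$. Rowlinson~\cite{Row}
confirmed the conjecture of Brualdi and Hoffman~\cite{BH} that the
quasi-complete graph is extremal in $\Gnm$. The connected problem, posed by
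Brualdi and Solheid~\cite{BS}, was settled recently by
Stevanovi\'c~\cite{Ste}.

For $\alpha>0$ the degree term favours vertices of large degree, so stars
compete with cliques even at positive edge density. The model for such a
competition is the theorem of Ahlswede and Katona~\cite{AK}: the sum of the
squared degrees is maximized by the quasi-star or by the quasi-complete
graph. Chang and Tam~\cite{CT11} raised the corresponding question for
$\alpha=1/2$. For this value, Wang, Ge, Gong and Yuan~\cite{WGGY} showed
that an extremal graph in $\Cnm$ has at most three pairs of blocks, and that
the quasi-star is extremal when $n\ge5$ and $m<(n^2+10n-8)/8$. They also
found a connected graph that beats both classical candidates.

Less is known for other $\alpha$. Chang and Tam~\cite{CT23} studied the
family $\Gnm$. For $\alpha\ge1/2$, Zhang, Jin, Wang, Yang and
Zhang~\cite{ZJWYZ} determined the $\alpha$-maximal graphs in $\Cnm$ when
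$n>30r$ and $m\le rn-\binom{r+1}2$ for some positive integer $r$.
H.-C.~Wang~\cite{HCW} extended Rowlinson's theorem to an interval of values
of $\alpha$ that shrinks to $0$ as $m$ grows. The general problem, stated
for $\Cnm$ in~\cite{ZJWYZ}, is the following.

\medskip
\noindent\textbf{Problem 1.}
For $0<\alpha<1$, find the $\alpha$-maximal graphs in $\Gnm$ and in $\Cnm$.
\medskip

We next define the candidates. Join and disjoint union are denoted by $\vee$
and $\sqcup$. For $0\le m<\binom n2$ write
\[
 m=\binom k2+r\quad(0\le r<k),\qquad b=n-k,\qquad
 r=fb+r'\quad(0\le r'<b).
\]
Start with a clique on $u_1,\dots,u_k$ and isolated vertices
$v_1,\dots,v_b$, and add $r$ edges in one of three ways.
\begin{itemize}
\item The \emph{quasi-complete graph} $C_{n,m}$: join $v_1$ to
$u_1,\dots,u_r$.
\item $C^{\row}_{n,m}$: join $u_1,\dots,u_f$ to every $v_j$, and join
$u_{f+1}$ to $v_1,\dots,v_{r'}$.
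\item $C^{\col}_{n,m}$: join $u_1,\dots,u_f$ to every $v_j$, and join $v_1$
to $u_{f+1},\dots,u_{f+r'}$.
\end{itemize}
If $r=k-3$, we also let $C^{\tri}_{n,m}$ consist of $K_{k+1}$ minus the
edges of a triangle, together with $n-k-1$ isolated vertices. Put
$C_{n,\binom n2}=K_n$. These are the \emph{candidates of clique type} for
$(n,m)$. The \emph{candidates of star type} $S_{n,m}$, $S^{\row}_{n,m}$,
$S^{\col}_{n,m}$, $S^{\tri}_{n,m}$ are the complements of the corresponding
candidates of clique type for $(n,\binom n2-m)$. The graph $S_{n,m}$ is the
\emph{quasi-star}.

Our first result holds without any restriction on the parameters.

\begin{theorem}\label{thm:bound}
Let $0<\alpha<1$ and $0<m<\binom n2$. Define real numbers
$\kappa,s\in(0,n-1)$ by
\[
 m=\frac{\kappa(\kappa+1)}2=s(n-s)+\frac{s(s-1)}2,
\]
and let $\sigma$ be the larger root of
\[
 (z-\alpha s)\bigl(z-\alpha(n-1)-(1-\alpha)(s-1)\bigr)=(1-\alpha)^2s(n-s).
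\]
Then every $G\in\Gnm$ satisfies
\[
 \rho_\alpha(G)\le\max\{\kappa,\sigma\}.
\]
The difference $\sigma-\kappa$ has the sign of
$\frac{2\alpha n-1-\alpha}{1+\alpha^2}-\kappa$. Equality holds in the bound
if and only if either $\kappa\ge\sigma$ and
$G\cong K_{\kappa+1}\sqcup(n-\kappa-1)K_1$, or $\sigma\ge\kappa$ and
$G\cong K_s\vee(n-s)K_1$.
\end{theorem}

The two bounds therefore cross when $m/\binom n2$ is asymptotic to
\[
 \beta_\alpha=\Bigl(\frac{2\alpha}{1+\alpha^2}\Bigr)^2 .
\]
Our second result answers Problem~1 for graphs of large order.

\begin{theorem}\label{thm:exact}
Fix $\alpha\in(0,1)$ and $\delta>0$. The following hold for all
sufficiently large $n$ and all $m$ with $n-1\le m\le\binom n2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\alpha$-maximal graph in $\Gnm$ is one of the at most eight
candidates for $(n,m)$.
\item Every $\alpha$-maximal graph in $\Cnm$ is the join of $K_1$ with a
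candidate for $(n-1,m-n+1)$.
\end{enumerate}
In both statements the candidate is of star type if
$m\le(\beta_\alpha-\delta)\binom n2$, and of clique type if
$m\ge(\beta_\alpha+\delta)\binom n2$.
\end{theorem}

Each of these graphs has at most six classes of twins. Hence the exact
maximum and all extremal graphs are found by comparing at most eight explicit
quotient matrices of order at most six.

Call $C$, $S$, $C^{\tri}$ and $S^{\tri}$ the \emph{classical} candidates.
Our third result says when the others are needed.

\begin{theorem}\label{thm:window}
Fix $\alpha\in(0,1)$. The following hold in both parts of
Theorem~\ref{thm:exact}, for all sufficiently large $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha<\sqrt2-1$, then $C^{\row}$ and $C^{\col}$ may be omitted.
If $\alpha>\sqrt2-1$, then for some $m$ the $\alpha$-maximal graph is unique
and is given by a nonclassical candidate $C^{\row}$.
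\item If $\alpha>1/\sqrt7$, then $S^{\row}$ and $S^{\col}$ may be omitted.
If $\alpha<1/\sqrt7$, then for some $m$ the $\alpha$-maximal graph is unique
and is given by a nonclassical candidate $S^{\row}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The classical candidates thus suffice only in a short interval, with
endpoints $0.377\ldots$ and $0.414\ldots$. The value $\alpha=1/2$ lies
outside it, and the counterexample $K_2\vee(K_5\sqcup2K_1)$
of~\cite{WGGY} is $K_1\vee C^{\row}_{8,17}$. Since $\beta_{1/2}=16/25>1/2$,
our results include, for large $n$, the conjecture of~\cite{WGGY} on the
range $m\le n(n-1)/4$.
\end{remark}

\begin{remark}
Theorems~\ref{thm:exact} and~\ref{thm:window} are proved by compactness, and
we give no explicit lower bound on $n$. We do not know whether the same list
is valid for all orders. We also leave open the two endpoint cases of
Theorem~\ref{thm:window}.
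\end{remark}

Section~\ref{sec:prelim} develops our two tools, a scalar comparison
function and a perturbation inequality. Section~\ref{sec:structure} lists
the structural lemmas. The theorems are deduced from them in
Section~\ref{sec:main}, and the lemmas are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\alpha<1$ and $t=\alpha/(1-\alpha)$. We work with
$M(G)=A(G)+tD(G)$, whose largest eigenvalue is
$\lambda(G)=(1+t)\rho_\alpha(G)$. A \emph{Perron vector} is a nonnegative
eigenvector $\mathbf x$ for $\lambda=\lambda(G)$. Put
\[
 w(x,y)=tx^2+2xy+ty^2,
\]
and call $w(uv)=w(x_u,x_v)$ the \emph{weight} of the pair $uv$. Then
$\mathbf x^{\mathsf T}M(G)\mathbf x$ is the total weight of the edges.

A vertex other than $u,v$ \emph{distinguishes} $u$ and $v$ if it is adjacent
to exactly one of them. A graph is a \emph{threshold graph} if, whenever
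$d_u\ge d_v$, all vertices distinguishing $u$ and $v$ are adjacent to $u$.
There are then $d_u-d_v$ such vertices, and subtracting two eigenvalue
equations gives the standard identity
\begin{equation}\label{eq:diff}
 (\lambda-td_u+A_{uv})(x_u-x_v)
 =\sum_{j\text{ distinguishes }u,v}(x_j+tx_v).
\end{equation}
Complements and induced subgraphs of threshold graphs are threshold graphs.
The reduction to threshold graphs is well known~\cite{BH,BS,ZJWYZ}. We
need it in the following form.

\begin{lemma}\label{lem:separate}
Let $G$ be $\alpha$-maximal in $\Gnm$ or in $\Cnm$, where $m\ge1$. In the
first case put $G^\circ=G$. In the second case $G$ has a dominating vertex
$v_0$, and we put $G^\circ=G-v_0$. Every edge of $G^\circ$ has strictly
larger weight than every nonedge of $G^\circ$. In particular, $G$ is a
threshold graph.
\end{lemma}

\begin{proof}
Within the family, no edge $e$ can be replaced by a nonedge $uv$ with
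$w(uv)\ge w(e)$ and $w(uv)>0$. Otherwise $\mathbf x$ would be a Perron
vector of the new graph too, and the equation at an end $u\notin e$ would
give $x_v+tx_u=0$.

In the connected case $\mathbf x>0$. Let $v_0$ have the largest coordinate.
If $u\ne v_0$ were not adjacent to $v_0$, we could replace the first edge of
a shortest $u$--$v_0$ path by $uv_0$. So $v_0$ is dominating. In the
unrestricted case, an edge of weight zero would lie in a component on which
$\mathbf x$ vanishes, and could be replaced by a pair joining that component
to the support of $\mathbf x$. So in both cases all edges have positive
weight, and the first paragraph gives the inequality. Since $w$ is
increasing in each variable, $G$ is a threshold graph.
\end{proof}

\subsection{The scalar comparison function}

We extend the block eigenvalue equations to real block sizes. Comparing
threshold graphs through a scalar function at a fixed spectral parameter is
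the approach of~\cite{WGGY} for $\alpha=1/2$ and of~\cite{Ste} for
$\alpha=0$. The latter paper also uses fractional complete split graphs.
Reducing the number of steps by varying real block sizes is familiar from
subgraph density problems~\cite{Nagy,RW}.

Fix $N>0$ and $\varepsilon\ge0$. A \emph{path} is a finite word in the
symbols $0,1$ with positive real exponents of sum $N$. Its maximal runs are
its \emph{segments}. After reading a length $i$ of ones and a length $\ell$
of zeros, we are at the point $(i,\ell)$. The \emph{area} of the path is
\[
 \int\bigl(N-i-\ell+\varepsilon/2\bigr)\,di .
\]
Paths with a bounded number of segments form a compact space, in which
exponents may tend to zero.

Given $\lambda$, put
\[
 L=\lambda-ti,\qquad R=\lambda+\varepsilon-t(N-\ell).
\]
At the endpoint, $R=L+\varepsilon$. For paths of area $m$, define
$\kappa>0$ by $m=\kappa(\kappa+\varepsilon)/2$, and call $\lambda$
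\emph{admissible} if $\lambda>\max\{t\kappa,tN-\varepsilon\}$. Since
$i\le\kappa$ on such paths, $L$ and $R$ are then positive.

A \emph{solution} along a path is a continuous pair $(P,T)$, with
\emph{values} $x=T/R$ and $y=P/L$, such that
\[
 dP=x\,di,\qquad dT=-y\,d\ell .
\]
It follows that
\begin{equation}\label{eq:invariants}
\begin{aligned}
 &x\text{ and }L(x+ty)\text{ are constant on a $1$-segment},\\
 &y\text{ and }R(y+tx)\text{ are constant on a $0$-segment}.
\end{aligned}
\end{equation}
The \emph{forward solution} $(P,T)$ starts at $(0,1)$. The \emph{backward
solution} $(P',T')$, with values $x',y'$, ends with $x'=y'=1$. The
determinant
\[
 \Phi_\lambda(\gamma)=PT'-P'T
\]
is constant along the path $\gamma$. At the endpoint it equals $LR(y-x)$.
The equation $\Phi_\lambda(\gamma)=0$ is unaffected if $N$, $\varepsilon$,
$\lambda$ and all exponents are multiplied by the same positive number.

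A threshold graph $G$ of order $n$ can be reduced to one vertex by
repeatedly deleting a dominating vertex (symbol $1$) or an isolated vertex
(symbol $0$). This gives a path $\gamma_G$ with $N=n-1$ and
$\varepsilon=1$, whose area is the size of $G$. If it ends at $(i,\ell)$,
then $G$ has clique number $i+1$ and independence number $\ell+1$. For a
Perron vector of sum $1$, let $P$ be the sum over the dominating vertices
deleted so far, and let $1-T$ be the sum over the isolated vertices deleted
so far. The eigenvalue equation of the next vertex says that its coordinate
is $T/R$ if it is dominating and $P/L$ if it is isolated. The last vertex is
both. Hence, if $\lambda(G)$ is admissible,
\begin{equation}\label{eq:graph}
 \Phi_{\lambda(G)}(\gamma_G)=0 .
\end{equation}

\begin{lemma}\label{lem:optimal}
Let $\mathcal F$ be a compact family of paths of area $m$ with boundedly
many segments. Suppose that $\Phi_\mu$ vanishes somewhere on $\mathcal F$
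for some admissible $\mu$. Then there is a largest such $\mu$, say
$\lambda$. For this value, $\Phi_\lambda\le0$ on $\mathcal F$, and $x>0$ and
$0\le y\le x$ along every path of $\mathcal F$.
\end{lemma}

\begin{proof}
As $\mu\to\infty$, we have $P\to0$, $T\to1$ and $R/L\to1$ uniformly. So
$x>y\ge0$ along all paths for large $\mu$, and $\lambda$ exists by
compactness. Now decrease $\mu$. As long as $x\ge y\ge0$ on a path, $x$ is
positive because $(P,T)\ne(0,0)$, and $x-y$ is nonincreasing along the path
by~\eqref{eq:invariants}. Also, $x>0$ throughout implies $y\ge0$. Thus the
inequalities $x>y\ge0$ can first fail only through $x=y$ at an endpoint.
This does not happen for $\mu>\lambda$.
\end{proof}

We call $\lambda$ the \emph{value} of $\mathcal F$, and we call
$\gamma\in\mathcal F$ \emph{optimal} if $\Phi_\lambda(\gamma)=0$. On an
optimal path the forward and backward solutions are positive multiples of
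each other. When perturbing such a path, we multiply them by fixed positive
constants so that they agree on it. This does not change the sign of
$\Phi_\lambda$.

The next identity is a form of Rowlinson's double eigenvector
argument~\cite{Row}.

\begin{lemma}\label{lem:rectangle}
Let $\gamma^+$ arise from $\gamma^-$ by replacing a subword $0^b1^a$ by
$1^a0^b$, so that the area increases by $ab$. Let $x,y$ be the forward
values at the start of the subword and $x',y'$ the backward values at its
end. Then
\[
 \Phi_\lambda(\gamma^+)-\Phi_\lambda(\gamma^-)
 =ab\bigl[xy'+x'y+t(xx'+yy')\bigr].
\]
\end{lemma}

\begin{proof}
Take $(P,T)$ at the start and $(P',T')$ at the end. Evaluating at the two
corners gives
\[
 \Phi_\lambda(\gamma^+)=(P+ax)(T'+by')-P'T,\qquad
 \Phi_\lambda(\gamma^-)=PT'-(P'-ax')(T-by).
\]
Subtract, and use $Py'-P'y=tayy'$ and $xT'-x'T=tbxx'$.
\end{proof}

\subsection{A second-order perturbation inequality}

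Let $m\ge n-1$ and let $G$ be $\alpha$-maximal in either family. The family
contains a graph with a dominating vertex, so $\lambda=\lambda(G)>t(n-1)$.

\begin{lemma}\label{lem:perturb}
Let $G^*$ arise from $G$ by replacing a set $E^-$ of edges of $G^\circ$ by
an equally large set $E^+$ of nonedges. Let $d^*_v$ be its degrees, and put
$\mathbf g=(M(G^*)-M(G))\mathbf x$. For every vertex set $Z$,
\begin{equation}\label{eq:perturb}
 \sum_{e\in E^+}w(e)-\sum_{e\in E^-}w(e)
 +\sum_{v\in Z}\frac{g_v^2}{\lambda-td_v^*}
 \le\Bigl(\sum_{v\in Z}\frac{|g_v|}{\lambda-td_v^*}\Bigr)^2 .
\end{equation}
If $|Z|=1$, the right side may be replaced by $0$.
\end{lemma}

\begin{proof}
Put $z_v=g_v/(\lambda-td_v^*)$ on $Z$ and $z_v=0$ elsewhere. By maximality,
$(\mathbf x+\mathbf z)^{\mathsf T}(M(G^*)-\lambda I)(\mathbf x+\mathbf z)\le0$.
This quadratic form equals the left side of~\eqref{eq:perturb} plus
$\mathbf z^{\mathsf T}A(G^*)\mathbf z$.
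\end{proof}

\section{Structural properties and spectral estimates}\label{sec:structure}

All lemmas of this section are proved in Section~\ref{sec:proofs}. We begin
with paths of area $m$, where $0<m<N(N+\varepsilon)/2$. Put
$\overline m=N(N+\varepsilon)/2-m$. For $K\ge3$, let $\mathcal F_K$ be the
family of all paths of area $m$ with at most $K$ segments.

\begin{lemma}\label{lem:four}
Let $\mathcal F$ be $\mathcal F_K$, or its subfamily of paths with a given
endpoint. Every optimal path of $\mathcal F$ has at most three segments.
\end{lemma}

Exactly two paths of area $m$ have two segments. For the \emph{clique path}
$0^{N-\kappa}1^\kappa$, the equation $\Phi_\lambda=0$ has the solution
$\lambda_C=(1+t)\kappa$. The other one is the \emph{split path}
$1^s0^{N-s}$. More generally, consider $0^a1^s0^b$ with $a\ge0$ and
$s,b>0$, and scale so that $x=1$ on the $1$-segment.
By~\eqref{eq:invariants}, the equation $\Phi_\lambda=0$ reads
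\begin{equation}\label{eq:split}
 b=\frac{(1-y)(L+\varepsilon)}{t+y},\qquad L=\lambda-ts,\quad y=\frac sL .
\end{equation}
This is a quadratic equation in $L$ with exactly one positive root. For the
split path, let $\lambda_S$ be the corresponding value of $\lambda$. Since
$tb<L+\varepsilon$, we have $\lambda_S>tN-\varepsilon$. Hence
\[
 \Lambda=\max\{\lambda_C,\lambda_S\}
\]
is admissible.

\begin{lemma}\label{lem:two}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0^a1^s0^b$ has area $m$ and satisfies~\eqref{eq:split} with
$L>0$, then $\lambda-\lambda_C$ has the sign of
$\frac\alpha{1+\alpha}-y$.
\item The difference $\lambda_S-\lambda_C$ has the sign of
$\kappa^*-\kappa$, where
$\kappa^*=\frac{2\alpha N-(1-\alpha)\varepsilon}{1+\alpha^2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:paths}
Suppose that $\overline m\ge\varepsilon^2$. If a path $\gamma$ of area $m$
satisfies $\Phi_\mu(\gamma)=0$ for some $\mu\ge\Lambda$, then $\mu=\Lambda$
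and $\gamma$ has two segments.
\end{lemma}

The remaining lemmas concern a sequence of $\alpha$-maximal graphs $G$, in
either family, with $\alpha$ fixed, $n\to\infty$ and
$n-1\le m<\binom n2$. We pass to subsequences freely, and all assertions are
for large $n$. For a quantity $q=O(n)$ we write $\hat q=\lim q/n$. Put
$\beta=\lim m/\binom n2$.

The first lemma says that, on a small set of similar vertices, $G$ nearly
maximizes a weighted sum of squared degrees.

\begin{lemma}\label{lem:quadratic}
Let $V_1,V_2\subseteq V(G^\circ)$ be equal or disjoint, with
$J=|V_1\cup V_2|=o(n)$. For $i=1,2$, assume that two vertices of $V_i$ can
be distinguished only by vertices of $V_{3-i}$, and that, uniformly for
$v\in V_i$,
\[
 x_v=z_i+o(1),\qquad \lambda-td_v=(\varrho_i+o(1))n,\qquad \varrho_i>0 .
\]
Put $\eta_v=(z_{3-i}+tz_i)^2/\varrho_i$ for $v\in V_i$. If $G^*$ arises by
moving $h=o(n)$ edges among the pairs between $V_1$ and $V_2$, then
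\[
 \sum_{v\in V_1\cup V_2}\eta_v\bigl((d_v^*)^2-d_v^2\bigr)\le o(hJ).
\]
\end{lemma}

\begin{lemma}\label{lem:star}
Let $V\subseteq V(G^\circ)$ have $\Omega(n)$ vertices, no two of which are
distinguished by a vertex outside $V$. Suppose that $x_v=z+o(1)$ and
$\lambda-td_v=\Omega(n)$ on $V$, where $z>0$. Let $F$ be $G[V]$ or its
complement. If $F$ has maximum degree $o(n)$, then its edges form a star,
possibly empty, or a triangle.
\end{lemma}

Next we give a rough description of $G$ at positive density.

\begin{lemma}\label{lem:stability}
If $\beta>0$, then one of the following cases occurs, where $k$ is the
clique number of $H$.
\begin{enumerate}
\item[\textup{(C)}] $\beta\ge\beta_\alpha$, $H=G^\circ$,
$\hat k=\sqrt\beta$, and $\hat\lambda=(1+t)\hat k$.
\item[\textup{(S)}] $\beta\le\beta_\alpha$, $H=\overline{G^\circ}$,
$\hat k=\sqrt{1-\beta}$, and $\hat\lambda$ is the value of $\lambda_S$ for
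$N=1$, $\varepsilon=0$ and area $\beta/2$.
\end{enumerate}
In both cases $H$ has $\binom k2+o(n^2)$ edges.
\end{lemma}

We treat the two cases together. List the vertices of $H$ by nonincreasing
degree as $u_1,\dots,u_k,v_1,\dots,v_b$. The $u_i$ form a clique and the
$v_j$ are independent. The edges $u_iv_j$ form a Ferrers diagram $\nu$ with
\emph{rows} $u_i$ and \emph{columns} $v_j$. It has $o(n^2)$ cells, and each
column has fewer than $k$ cells. A \emph{line} is a row or a column. It is
\emph{short} if it has $o(n)$ cells and \emph{long} if it has $\Omega(n)$
cells. A row is \emph{full} if it has $b$ cells.

From now on in this setting, $R=\hat\lambda-t$, which is positive. In case
(S) put $L=\hat\lambda-t\hat b$ and $y=\hat b/L$. By~\eqref{eq:split} and
Lemma~\ref{lem:two},
\begin{equation}\label{eq:Sdata}
 \hat k=\frac{(1-y)L}{t+y},\qquad R=L-t\hat k=\hat b+\hat ky,\qquad
 y\le\frac\alpha{1+\alpha},
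\end{equation}
with equality in the last relation when $\beta=\beta_\alpha$. Define the
following quantities for $0\le p\le\hat b$ and $0\le a\le\hat k$.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{cccccccc}
\toprule
 &\chi&X(p)&Y(a)&\varphi_{\row}(p)&\varphi_{\col}(a)&\theta_0&\theta_1\\
\midrule
\text{(C)}&1&\dfrac{\hat k}{\hat k-tp}&\dfrac a{\hat\lambda-ta}
 &\dfrac{t^2p^2}{\hat k-tp}&\dfrac{a^2}{\hat\lambda-ta}
 &\dfrac{\hat k}{t^2\hat\lambda}&\dfrac R{t^2\hat\lambda}\\
\text{(S)}&-1&\dfrac{\hat b-p}{L+tp}&\dfrac{R-ay}{R+ta}
 &\dfrac{(1+ty)^2p^2}{L+tp}&\dfrac{(t+y)^2a^2}{R+ta}
 &\dfrac{(t+y)^2L}{(1+ty)^2R}&\dfrac{t^2\hat\lambda}R\\
\bottomrule
\end{array}
\]
The \emph{signed weight} of a pair is $\chi$ times its weight. By
Lemma~\ref{lem:separate}, every cell of $\nu$ has larger signed weight than
every missing cell. Put
\[
 \omega_{\row}(p)=\chi w(X(p),Y(0)),\qquad
 \omega_{\col}(a)=\chi w(X(0),Y(a)).
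\]
Both functions are strictly increasing, and they have the same value
$\omega_0$ at $0$. Differentiation shows that
$\varphi_{\row}'=\omega_{\row}-\omega_0$ and
$\varphi_{\col}'=\omega_{\col}-\omega_0$.

\begin{lemma}\label{lem:moves}
The Perron vector can be scaled so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Uniformly, a row with $pn+o(n)$ cells has coordinate $X(p)+o(1)$, and
a column with $an+o(n)$ cells has coordinate $Y(a)+o(1)$.
\item Lengthen or shorten a bounded number of lines, the $j$th from
$a_jn+o(n)$ to $a_j'n+o(n)$ cells. Also delete a set $E$ of $O(n)$ cells
outside these lines, so that the total number of cells is unchanged. Then
\[
 \sum_j\int_{a_j}^{a_j'}\omega_j\le\frac1n\sum_{e\in E}\chi w(e)+o(1),
\]
where $\omega_j$ is $\omega_{\row}$ or $\omega_{\col}$ according to the kind
of line.
\item Let $V_1$ be a set of rows and $V_2$ a set of short columns, with
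$J=|V_1|+|V_2|=o(n)$. Assume that members of either set are distinguished
only by members of the other. Move $h=o(n)$ cells within $V_1\times V_2$,
and let $\Delta_{\row}$ and $\Delta_{\col}$ be the changes in the sums of
the squared row lengths and squared column lengths. Then
\[
 \Delta_{\row}+\theta\Delta_{\col}\le o(hJ),
\]
where $\theta=\theta_0$ if the rows in $V_1$ are short, and
$\theta=\theta_1$ if they have $b-o(n)$ cells.
\end{enumerate}
\end{lemma}

Finally we record the numerical facts that depend on the location of
$\beta_\alpha$. Put $\Theta(u)=\varphi_{\col}(u)/\varphi_{\row}(u)$, and
extend it continuously by $\Theta(0)=\theta_0$.

\begin{lemma}\label{lem:numerics}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega_{\row}(\hat b)<\hat k^{-1}\int_0^{\hat k}\omega_{\col}$.
\item If $q\ge2$, $0<q\hat b\le\hat k$ and
$\varphi_{\col}(q\hat b)\le q\varphi_{\row}(\hat b)$, then
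$\theta_1\le1/q$.
\item In case \textup{(C)} with $\alpha<\sqrt2-1$, and in case \textup{(S)}
with $\alpha>1/\sqrt7$, we have $\Theta(u)>1$ for
$0\le u\le\min\{\hat b,\hat k\}$.
\item In case \textup{(C)} with $\alpha>\sqrt2-1$, and in case \textup{(S)}
with $\alpha<1/\sqrt7$, we have $0<\hat b<\hat k$ and $\Theta(\hat b)<1$
whenever $\beta$ is close enough to $\beta_\alpha$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorems \ref{thm:bound}, \ref{thm:exact} and
\ref{thm:window}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:bound}}

\begin{proof}
Take $N=n-1$ and $\varepsilon=1$. Then $\lambda_C=(1+t)\kappa$,
and~\eqref{eq:split} gives $\lambda_S=(1+t)\sigma$. Also
$\overline m\ge1$. Let $G$ be $\alpha$-maximal in $\Gnm$ and suppose that
$\lambda(G)\ge\Lambda$. By Lemma~\ref{lem:separate},
equation~\eqref{eq:graph} and Lemma~\ref{lem:paths}, we have
$\lambda(G)=\Lambda$, and $\gamma_G$ is the clique path or the split path.
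These paths give the two graphs in the statement, whose $A_\alpha$-spectral
radii are $\kappa$ and $\sigma$. This proves the bound and the equality
cases. The sign of $\sigma-\kappa$ is given by Lemma~\ref{lem:two}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

The case $G=K_n$ is trivial. It suffices to show that every sequence as in
Section~\ref{sec:structure} has a subsequence for which the conclusion
holds. We begin with density zero.

\begin{lemma}\label{lem:sparse}
If $\beta=0$, then $G$ is $S_{n,m}$ or $S^{\tri}_{n,m}$.
\end{lemma}

\begin{proof}
Both graphs are connected for $m\ge n-1$ and large $n$, so it suffices to
treat $\Gnm$. We have $t(n-1)<\lambda\le t(n-1)+\sqrt{2m}$, and hence
$\lambda=tn+o(n)$.

Let $q+1=o(n)$ be the clique number of $G$. Let $u_1,\dots,u_q$ be the
vertices of largest degree, in nonincreasing order. The other vertices form
an independent set $I$. If $u_1,\dots,u_{q-1}$ are dominating, then
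$G=S_{n,m}$. Otherwise let $u=u_{q-h}$, with $h\ge1$, be the first vertex
that is not dominating, and put $v=u_q$. Choose a nonneighbour $j\in I$ of
$u$ and a neighbour $j'\in I$ of $v$. Then $j$ is adjacent only to the
dominating vertices, and $j'$ is adjacent to all $u_i$. All coordinates on
$I$ lie between $x_j$ and $x_{j'}$. From~\eqref{eq:diff} and the eigenvalue
equations at $j'$ and $u$,
\begin{equation}\label{eq:sparse}
\begin{gathered}
 x_{j'}-x_j=O(hx_u/n),\\
 (\lambda-tq)x_{j'}\le(\lambda+1-td_u)x_u\le(\lambda-tq+n)x_{j'} .
\end{gathered}
\end{equation}
Also $w(uj)<w(vj')$ by Lemma~\ref{lem:separate}.

\smallskip
\noindent\textbf{Case 1. $\lambda-td_u=o(n)$.}
Then $x_{j'}=o(x_u)$, so $w(uj)<w(vj')$ gives $x_v=(1-o(1))x_u$. Comparing
closed neighbourhoods gives $(\lambda+1-td_v)x_v\le(\lambda+1-td_u)x_u$.
Hence $\lambda-td_v=o(n)$ and $d_v=n-o(n)$. Delete $h$ edges between $v$ and
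$I$, and join $j$ to $u_{q-h},\dots,u_{q-1}$. Lemma~\ref{lem:perturb} with
$Z=\{v\}$ and~\eqref{eq:sparse} give
\[
 \frac{t^2h^2x_v^2}{\lambda-td_v+th}\le h\bigl(w(vj')-w(vj)\bigr)
 =O(h^2x_u^2/n).
\]
The denominator is $o(n)$, a contradiction.

\smallskip
\noindent\textbf{Case 2. $\lambda-td_u=\Omega(n)$.}
Scale so that $x_{j'}=1$. By~\eqref{eq:sparse}, $x_u=O(1)$ and all
coordinates on $I$ are $1+o(1)$. The vertex $u$ has $\Omega(n)$
nonneighbours. If $d_v=\Omega(n)$, replace $\Omega(n)$ edges between $v$ and
$I$ by edges between $u$ and $I$. The loss of weight is at most $o(n)$,
while the term of $u$ in~\eqref{eq:perturb} is $\Omega(n)$. This is
impossible, so $d_v=o(n)$, and~\eqref{eq:diff} gives $x_v=1+o(1)$. Now
$w(uj)<w(vj')$ gives $x_u=1+o(1)$, and~\eqref{eq:diff} gives
$d_u-d_j=o(n)$. Lemma~\ref{lem:star} therefore applies to the subgraph
induced by the vertices that are not dominating. Its edges form a star or a
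triangle, as required.
\end{proof}

Deleting a dominating vertex from $S_{n,m}$ or $S^{\tri}_{n,m}$ leaves the
corresponding candidate for $(n-1,m-n+1)$. So the theorem holds when
$\beta=0$. Assume from now on that $\beta>0$. By Lemma~\ref{lem:stability},
it remains to prove that $H$ is a candidate of clique type for its own order
and size. We omit these subscripts.

We shall use two consequences of Lemma~\ref{lem:moves}(i). First, the last
cell of a long line lies in a short line of the other kind, because
$|\nu|=o(n^2)$. The same is true of its first missing cell, if there is one.
If the long line has $a$ cells, both signed weights therefore tend to
$\omega_{\row}(\hat a)$ or $\omega_{\col}(\hat a)$, according to its kind.
Second, a cell in a short column has signed weight at most
$\omega_{\row}(\hat b)+o(1)$.

Let $a$ be the number of cells in the first column.

\begin{lemma}\label{lem:reduce}
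If $\hat a=\hat k$, then $H$ is $C$ or $C^{\tri}$. If $\hat a<\hat k$, then
all other columns are short and $|\nu|<k$.
\end{lemma}

\begin{proof}
Let $\hat a=\hat k$. The first column has a missing cell of signed weight
$\omega_{\col}(\hat k)+o(1)$. Compare it with the last cell of the last
nonempty column. By Lemma~\ref{lem:numerics}(i), that column is not short.
Since $\omega_{\col}$ is strictly increasing, it has $k-o(n)$ cells. So
there are $o(n)$ nonempty columns, and each misses $o(n)$ cells. Let $V$
consist of these columns and all rows. Its coordinates tend to
$X(0)=Y(\hat k)>0$. By Lemma~\ref{lem:star}, $H[V]$ is a complete graph
minus a star or a triangle. The other vertices of $H$ are isolated, so $H$
is $C$ or $C^{\tri}$.

Let $\hat a<\hat k$. If the second column were long, moving $\delta n$ cells
from it to the first column, for a small $\delta>0$, would contradict
Lemma~\ref{lem:moves}(ii). If $|\nu|\ge k$, we can complete the first column
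with cells from the other columns. Lemma~\ref{lem:moves}(ii) then gives
\[
 \int_{\hat a}^{\hat k}\omega_{\col}\le(\hat k-\hat a)\,\omega_{\row}(\hat b).
\]
Since $\omega_{\col}$ is increasing, this contradicts
Lemma~\ref{lem:numerics}(i).
\end{proof}

\begin{lemma}\label{lem:column}
Let $\hat a<\hat k$. Let $\nu^*$ be obtained from $\nu$ by omitting some of
its full rows, possibly none. If the first row of $\nu^*$ is short and has
$p\ge2$ cells, then $\theta_0|\nu^*|\le(1+o(1))p$.
\end{lemma}

\begin{proof}
The last cell of that row has signed weight $\omega_0+o(1)$. The first
column is therefore short, since otherwise its first missing cell would have
larger signed weight. So all cells of $\nu^*$ have signed weight
$\omega_0+o(1)$. If $|\nu^*|=\Omega(n)$, moving $\delta n$ of them to the
first column contradicts Lemma~\ref{lem:moves}(ii). Hence $|\nu^*|=o(n)$.

Move all $h\ge1$ cells of $\nu^*$ outside the first column into that column.
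Apply Lemma~\ref{lem:moves}(iii) to the first $p$ columns and to $|\nu^*|$
consecutive rows, starting with the first row of $\nu^*$. Lengths may be
measured within $\nu^*$, since the number of cells is preserved. Every
column of $\nu^*$ has at most $|\nu^*|-h$ cells, so
$\Delta_{\col}\ge h|\nu^*|$. Every row has at most $p$ cells, so
$\Delta_{\row}\ge-hp$. Thus $\theta_0|\nu^*|-p\le o(|\nu^*|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:reduce} we may assume that $\hat a<\hat k$ and
$|\nu|<k$. Thus $k$ and $r=|\nu|$ are the parameters in the definition of
the candidates. If $\nu$ has at most one nonempty column, then $H=C$. Assume
otherwise, so that $b\ge2$.

Let $f$ be the number of full rows. Then $f=o(n)$, because the second column
is short. Let $\nu'$ be the rest of the diagram, and let $q$ be its number
of nonempty rows. If $q\le1$, then $H=C^{\row}$. So let $q\ge2$, and let
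$p<b$ and $p'\ge1$ be the lengths of the first and last nonempty rows of
$\nu'$.

\smallskip
\noindent\textbf{Case 1. $p=1$.}
Here $f\ge1$. If $q<b$, then $H=C^{\col}$. Suppose that $q\ge b$. We can
move $b-1$ cells from row $f$ to the end of the first column. We can also
move the last $b-1$ cells of the first column so as to complete row $f+1$.
If $\hat b>0$, Lemma~\ref{lem:moves}(ii) applied to these two moves gives
\[
 \int_{\hat a}^{\hat a+\hat b}\omega_{\col}
 \le\int_0^{\hat b}\omega_{\row}
 \le\int_{\hat a-\hat b}^{\hat a}\omega_{\col},
\]
which is impossible. If $\hat b=0$, then $q=O(b)$ by
Lemma~\ref{lem:column}. Apply Lemma~\ref{lem:moves}(iii) to the same two
moves, using all columns and the rows $f,\dots,f+q+b-1$. After division by
$b-1$, we get
\[
 \theta_0(2q+b)-b\le o(b),\qquad b-\theta_0(2q-b)\le o(b).
\]
Their sum is $2\theta_0b\le o(b)$, a contradiction.

\smallskip
In the remaining cases we use one further move. Put $h=\min\{b-p,p'\}$ and
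$d=p-p'+h\ge1$. Move the last $h$ cells of the last row of $\nu'$ to the end
of its first row. This takes place within the $q$ rows of $\nu'$ and the
columns $p'-h+1,\dots,p+h$. We have $\Delta_{\row}=2hd$ and
$\Delta_{\col}=-2h(q-1)$. Whenever Lemma~\ref{lem:moves}(iii) applies, it
gives
\begin{equation}\label{eq:lastrow}
 d\le\theta(q-1)+o(d+q).
\end{equation}

\smallskip
\noindent\textbf{Case 2. $p\ge2$ and $\hat p=0$.}
Since $|\nu'|\ge p+(q-1)p'$, Lemma~\ref{lem:column} gives
\[
 \theta_0(q-1)\le(1-\theta_0+o(1))\,p/p' .
\]
Also $p/p'\le p-p'+1\le d\le p$. Hence $q=O(d)=o(n)$, all columns are short,
and~\eqref{eq:lastrow} holds with $\theta=\theta_0$. It follows that
$d\le(\max\{1-\theta_0,0\}+o(1))d$, a contradiction.

\smallskip
\noindent\textbf{Case 3. $\hat p>0$.}
Row $f+1$ has a missing cell of signed weight
$\omega_{\row}(\hat p)+o(1)$. If the first column were long, its last cell
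would give $\omega_{\col}(\hat a)\ge\omega_{\row}(\hat p)$. Moving
$\delta n$ cells from row $f+1$ to that column would then contradict
Lemma~\ref{lem:moves}(ii). So all columns are short. The last cell of the
last row now gives $\omega_{\row}(\hat p')\ge\omega_{\row}(\hat p)$, and
hence $\hat p'=\hat p$. If $\hat p<\hat b$, moving $\delta n$ cells from the
last row to row $f+1$ contradicts Lemma~\ref{lem:moves}(ii).

Thus $\hat p=\hat p'=\hat b>0$. Since $|\nu|<k$, we may assume that $q$ is
constant, and $q\hat b\le\hat k$. Moving all of $\nu'$ into the first column
gives $\varphi_{\col}(q\hat b)\le q\varphi_{\row}(\hat b)$. By
Lemma~\ref{lem:numerics}(ii), $\theta_1\le1/q$. Here $d=b-p'=o(n)$,
so~\eqref{eq:lastrow} holds with $\theta=\theta_1$. It gives
$d\le1-1/q+o(d)$, contrary to $d\ge1$.

Hence $H$ is a candidate of clique type, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}

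\begin{proof}
We first show that the stated candidates may be omitted. By
Lemmas~\ref{lem:sparse} and~\ref{lem:reduce}, we may assume that $\beta>0$
and $\hat a<\hat k$. We are in one of the cases of
Lemma~\ref{lem:numerics}(iii). Suppose that the first row of $\nu$ has
$p\ge2$ cells. If it is short, Lemma~\ref{lem:column} gives
$\Theta(0)=\theta_0\le1$. If it is long, move its cells into the first
column. Convexity and Lemma~\ref{lem:moves}(ii) give
\[
 \varphi_{\col}(\hat p)
 \le\varphi_{\col}(\hat a+\hat p)-\varphi_{\col}(\hat a)
 \le\varphi_{\row}(\hat p).
\]
Both conclusions contradict Lemma~\ref{lem:numerics}(iii). So $H=C$.

Now let $\alpha>\sqrt2-1$, and fix $\beta>\beta_\alpha$ as in
Lemma~\ref{lem:numerics}(iv). Only case (C) can occur at this density. Put
$k=\lfloor\hat kn\rfloor$ and $b=|V(H)|-k$, and choose $m$ so that $H$ has
$\binom k2+b$ edges. Since $\hat b<\hat k$, we have $r=b<k-3$. The only
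candidates of clique type are then $C$ and
\[
 C^{\row}=C^{\col}=K_1\vee(K_{k-1}\sqcup bK_1).
\]
If $H=C$, turning its column into a full row gives
$\varphi_{\row}(\hat b)\le\varphi_{\col}(\hat b)$, contrary to
$\Theta(\hat b)<1$. So $H=C^{\row}$ for all large $n$. This graph is not
$C$, and its clique number shows that it is not of star type. For
$\alpha<1/\sqrt7$, take $\beta<\beta_\alpha$ and apply the same argument in
case (S).
\end{proof}

\section{Proofs of the results in Section~\ref{sec:structure}}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:four}}

\begin{proof}
Suppose that an optimal path has four consecutive segments. Put $\chi=1$ if
their symbols are $0,1,0,1$, and $\chi=-1$ if they are $1,0,1,0$. Let $a$ and
$b$ be the lengths of the inner $1$-segment and the inner $0$-segment. For
$\tau$ near $0$, replace these by $ae^{-\tau}$ and $be^{\tau}$. Adjust the
two outer segments so that the total length of each symbol is unchanged.
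Interchanging the inner segments gives a path that does not depend on
$\tau$. Since $ab$ is constant, all these deformed paths lie in
$\mathcal F$.

Use the forward solution on the first two segments and the backward solution
on the last two. Let $x_0$ and $X$ be the constant values of $x$ on the
outer and inner $1$-segments. Let $y_0$ and $Y$ be the constant values of
$y$ on the outer and inner $0$-segments. Only $X$ and $Y$ depend on $\tau$.
By Lemma~\ref{lem:rectangle},
\[
 \Phi_\lambda=\text{constant}+\chi ab\,\Pi,\qquad \Pi=(X+ty_0)(Y+tx_0).
\]
Take $R$ on the inner $1$-segment and $L$ on the inner $0$-segment, and let
a dot denote $d/d\tau$. Then $\dot R=-\chi tb$ and $\dot L=\chi ta$.
By~\eqref{eq:invariants} on the outer segments, $R(y_0+tX)$ and $L(x_0+tY)$
do not depend on $\tau$. Hence
\begin{align*}
 \dot X&=\frac{\chi b(y_0+tX)}R,&
 \ddot X&=\dot X\Bigl(1+\frac{2\chi tb}R\Bigr),\\
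 \dot Y&=-\frac{\chi a(x_0+tY)}L,&
 \ddot Y&=-\dot Y\Bigl(1+\frac{2\chi ta}L\Bigr).
\end{align*}
At $\tau=0$ put
\[
 p=\frac{b(y_0+tX)}{R(X+ty_0)},\qquad q=\frac{a(x_0+tY)}{L(Y+tx_0)} .
\]
Since $\Phi_\lambda$ has a maximum at $\tau=0$, we have $\dot\Pi=0$. This
means that $p=q>0$, and then
\[
 \chi\ddot\Pi=2p\,\Pi B,\qquad
 B=1+\chi\Bigl(\frac{tb}R+\frac{ta}L-p\Bigr).
\]
We obtain a contradiction by showing that $B>0$.

Let $\chi=1$. At the end of the inner $0$-segment, $T=RX-bY$ is positive.
Since $y_0\le Y$, we get $p\le by_0/(RX)+tb/R<1+tb/R$. So $B>0$.

Let $\chi=-1$. Then $0\le Y<y_0\le X<x_0$. Applying~\eqref{eq:invariants} to
the inner segments gives
\[
 \frac bR=\frac{x_0-X}{Y+tx_0},\qquad \frac aL=\frac{y_0-Y}{X+ty_0}.
\]
Consequently
\[
 \Pi B=(Y+tx_0)(X+tY)-t^2(x_0-X)y_0+(x_0-X)y_0 .
\]
The equation $p=q$ becomes $(x_0-X)(Y+tX)=(y_0-Y)(X+tY)$. Since
$y_0-Y\le X$, it implies $t(x_0-X)\le X+tY$. Also $ty_0\le Y+tx_0$.
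Therefore $\Pi B\ge(x_0-X)y_0>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

\begin{proof}
(i) Put $\zeta=\lambda/(1+t)$. By~\eqref{eq:split} we have $y<1$, that is,
$s<\zeta$. Also
\[
 b=\frac{(\zeta-s)\bigl((1+t)\zeta+\varepsilon-ts\bigr)}{t\zeta+(1-t)s}.
\]
Substitution in $m=sb+s(s+\varepsilon)/2$ gives
\[
 \frac{\zeta(\zeta+\varepsilon)}2-m
 =\frac{(\zeta-s)(\zeta-s+\varepsilon)\bigl(t\zeta-(1+t)s\bigr)}
        {2\bigl(t\zeta+(1-t)s\bigr)} .
\]
So $\zeta-\kappa$ has the sign of $\alpha\zeta-s$, which is the sign of
$\frac\alpha{1+\alpha}-y$.

(ii) For fixed $s$, the expression $(1-y)(s/y+\varepsilon)/(t+y)$ for $b$ is
strictly decreasing in $y\in(0,1)$. At $y=\alpha/(1+\alpha)$, adding $s$ to
it gives
\[
 \frac{(1+\alpha^2)s/\alpha+(1-\alpha)\varepsilon}{2\alpha}.
\]
Compare this with $N=s+b$. By (i), $\lambda_S-\lambda_C$ has the sign of
$\alpha\kappa^*-s$. This proves the claim if $\kappa^*\le0$. If
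$\kappa^*>0$, then at $s=\alpha\kappa^*$ we have
$\kappa=\zeta=s/\alpha=\kappa^*$. Both $s$ and $\kappa$ increase strictly
with $m$, so $\alpha\kappa^*-s$ and $\kappa^*-\kappa$ have the same sign.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:paths}}

\begin{proof}
Choose $K$ with $\gamma\in\mathcal F_K$, and let $\lambda\ge\mu$ be the
value of $\mathcal F_K$. We show that no optimal path has three segments. By
Lemma~\ref{lem:four}, every optimal path then has two segments. It follows
that $\lambda=\Lambda=\mu$ and that $\gamma$ is optimal, as required.

Suppose that an optimal path has three segments. We compute the ratio
$d\Phi_\lambda/d(\text{area})$ for two deformations. First transfer length
between the first and last segments. By Lemma~\ref{lem:rectangle}, the ratio
is
\[
 g_1=x_1y_2+x_2y_1+t(x_1x_2+y_1y_2),
\]
where $(x_1,y_1)$ and $(x_2,y_2)$ are the values at the two ends of the
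middle segment.

Next transfer length between the middle and last segments. Let $c$ be the
length of the last segment, and let $z$ be the common final value of $x$ and
$y$. At the start of the last segment one of $x,y$ equals $z$. Call the
other one $z'$. In terms of the data at that point, and before rescaling
the backward solution,
\[
 \Phi_\lambda=
 \begin{cases}
 RP-T\bigl(L-(1+t)c\bigr)&\text{for a last $1$-segment},\\
 (L+\varepsilon+c)P-LT&\text{for a last $0$-segment},
 \end{cases}
\]
where $R=L+\varepsilon-tc$. Increase the length of the $1$-segment involved
at unit speed. In both cases the area grows at rate $c+\varepsilon/2$, and
$\Phi_\lambda$ grows at rate $(1+t)(T-P+cz')$. The end condition gives
$T-P=(c+\varepsilon)z$. Rescaling the backward solution by $z$, we find the
ratio
\[
 g_2=(1+t)z(z+z')+\frac{\varepsilon(1+t)z(z-z')}{2c+\varepsilon}.
\]
Since $\Phi_\lambda$ is maximal for the given area, $g_1=g_2$.

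\smallskip
\noindent\textbf{Case 1. The path is $0^a1^s0^b$.}
Use the notation of~\eqref{eq:split}. Then $g_1=t+y$ and
$g_2\le(1+t)y(1+y)$. Since $\lambda\ge\lambda_C$, Lemma~\ref{lem:two}(i)
gives $y\le\alpha/(1+\alpha)$. Hence
\begin{equation}\label{eq:ybound}
 (1+t)y(1+y)\le\frac{t(1+2\alpha)}{(1+\alpha)^2}<t,
\end{equation}
and $g_2<g_1$, a contradiction.

\smallskip
\noindent\textbf{Case 2. The path is $1^s0^b1^c$.}
Scale so that the constant values on the three segments are $1,y,z$. Then
$0<y<z<1$. Put
\[
 u=\frac{1-z}{z-y},\qquad \Psi=(1+t)z(1-z)-(z-y)(1+ty).
\]
We have $g_1=y(1+z)+t(z+y^2)=(1+t)z(y+z)+\Psi$. So $g_1=g_2$ reads
\begin{equation}\label{eq:critical}
 (2c+\varepsilon)\Psi=\varepsilon(1+t)z(z-y).
\end{equation}
Let $L=\lambda-ts$, and take $R$ on the last segment. Then
\[
 s=Ly,\qquad (L-tc)z=s+cz,\qquad Rz=s+(c+\varepsilon)z,\qquad
 b(t+y)=R(1-z).
\]
With $h=\lambda/(1+t)-s-c$, these equations give
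\begin{equation}\label{eq:lengths}
 s=\frac{(1+t)cyz}{z-y},\qquad h=cuy,\qquad
 b(t+y)=\varepsilon(1-z)+cu(z+ty).
\end{equation}
The area is $m=(s+c)(s+c+\varepsilon)/2+bs$. Thus $\lambda\ge\lambda_C$ says
that
\[
 B:=s+c+\frac{h+\varepsilon}2-\frac{bs}h\ge0 .
\]
Here $bs/h=(1+t)\bigl(s+(c+\varepsilon)z\bigr)/(t+y)$.
Substituting~\eqref{eq:lengths}, and comparing the coefficients of $c$ and
of $\varepsilon$, gives the identity
\begin{align*}
 2(z-y)(t+y)B={}&(2c+\varepsilon)\Psi-\varepsilon(1+t)z(z-y)\\
 &+y(z-y)\bigl[\varepsilon(1+t)(1-u)-cu(2+t+y+2ty)\bigr].
\end{align*}
By~\eqref{eq:critical}, the bracket is nonnegative. So
$cu<\varepsilon(1-u)$. In particular $\varepsilon>0$, $u<1$ and
$c+\varepsilon<\varepsilon/u$. Dividing~\eqref{eq:critical} by
$(2c+\varepsilon)(z-y)$ now gives $(1+t)zu-(1+ty)>(1+t)zu/2$. Therefore
\[
 1+ty<\frac{(1+t)u}2,\qquad\text{and so}\qquad t>1 .
\]
Using $1-z<u$ in~\eqref{eq:lengths}, we obtain
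\[
 tb<\bigl(\varepsilon u+\varepsilon(1-u)\bigr)(1+ty)
   <\frac{\varepsilon(1+t)u}2<t\varepsilon u .
\]
Hence $b<\varepsilon u<\varepsilon$, and
\[
 \overline m=b\Bigl(c+\frac{b+\varepsilon}2\Bigr)<b(c+\varepsilon)
 <\varepsilon^2 .
\]
This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quadratic}}

\begin{proof}
For $u,v\in V_i$ we have $|d_u-d_v|\le J$, and~\eqref{eq:diff} gives
\[
 x_u-x_v=\frac{(z_{3-i}+tz_i)(d_u-d_v)}{\varrho_in}+o(J/n).
\]
Expanding $w$ about one fixed pair, we find a number $w_0$ such that
\[
 w(uv)=w_0+\frac{2(\eta_ud_u+\eta_vd_v)}n+o(J/n)
 \qquad(u\in V_1,\ v\in V_2).
\]
Let $c_v\le J$ be the number of changed pairs at $v$, so that
$\sum_vc_v=4h$. Put $\delta_v=d_v^*-d_v$. Then
$g_v=(z_{3-i}+tz_i)\delta_v+o(c_v)$ on $V_i$. With $Z=V_1\cup V_2$, the left
side of~\eqref{eq:perturb} is
\[
 \frac1n\sum_{v\in Z}\eta_v\bigl(2d_v\delta_v+\delta_v^2\bigr)+o(hJ/n).
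\]
The right side is $O(h^2/n^2)=o(h/n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:star}}

\begin{proof}
Let $u$ have maximum degree $K$ in $F$. Since $F$ is a threshold graph, all
its edges lie in the closed neighbourhood of $u$. Suppose that $e\ge1$ edges
avoid $u$. Delete $h=\min\{e,5K\}$ of them, and join $u$ to $h$ isolated
vertices of $F$. Apply Lemma~\ref{lem:quadratic} with $V_1=V_2$ equal to the
new closed neighbourhood of $u$, so that $J\le7K$. Here $\eta_v$ is a
positive constant. Hence the sum of the squared degrees of $F$ increases by
at most $o(hK)$.

If $h=5K$, the increase is at least $(K+h)^2-K^2-4Kh=3hK$, which is
impossible. So $h=e$, and the new graph is a star. The increase is then
twice the number of pairs of disjoint edges of $F$, which is at least
$2h(K-2)$. This forces $K\le2$, so the edges of $F$ form a triangle.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stability}}

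\begin{proof}
If $\beta=1$, then $G$ has independence number $o(n)$, and hence clique
number $n-o(n)$. Also $(1+t)2m/n\le\lambda\le(1+t)n$. So (C) holds.

Let $0<\beta<1$. Divide all lengths and eigenvalues by $n-1$. Then $N=1$,
$\varepsilon\to0$, and the area tends to $\beta/2$. The bounds $\Lambda$
converge to the bound $\Lambda_0$ for $\varepsilon=0$ and area $\beta/2$.
Some graph in $\Cnm$ contains a clique of order $(\sqrt\beta-o(1))n$, and
some graph in $\Cnm$ contains $K_j\vee(n-j)K_1$ with
$j=(1-\sqrt{1-\beta}-o(1))n$. Hence $\hat\lambda\ge\Lambda_0$, and the scaled
eigenvalue of $G$ is admissible for large $n$.

Consider the paths with at most $n$ segments having the same area and
endpoint as $\gamma_G$. By~\eqref{eq:graph} and Lemma~\ref{lem:paths}, the
value of this family lies between $\lambda(G)/(n-1)$ and $\Lambda$. It
therefore tends to $\Lambda_0$, and $\hat\lambda=\Lambda_0$. By
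Lemma~\ref{lem:four}, its optimal paths have at most three segments. Along a
subsequence they converge to a path $\gamma$ of area $\beta/2$ with
$\Phi_{\Lambda_0}(\gamma)=0$.

By Lemma~\ref{lem:paths} with $\varepsilon=0$, either $\gamma$ is the clique
path and $\Lambda_0=\lambda_C$, or it is the split path and
$\Lambda_0=\lambda_S$. Lemma~\ref{lem:two}(ii) gives $\beta\ge\beta_\alpha$
in the first case and $\beta\le\beta_\alpha$ in the second. The endpoint of
$\gamma$ is the limit of the endpoints of $\gamma_G$, and this determines
$\hat k$. The number of edges of $H$ is $(\hat k^2/2+o(1))n^2$ in both
cases.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moves}}

\begin{proof}
(i) We have $\lambda-td_v\ge(R-o(1))n$ for all $v$. First scale so that the
largest coordinate is $1$. By~\eqref{eq:diff}, vertices whose degrees differ
by $o(n)$ have coordinates that differ by $o(1)$. Since $|\nu|=o(n^2)$, all
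but $o(n)$ lines are uniformly short. So, up to an error $o(n)$, the sum in
\[
 (\lambda-td_v)x_v=\sum_{u\in N_G(v)}x_u
\]
can be computed by giving one common value to all rows and another to all
columns. In case (C), a short column has degree $o(n)$, so the column value
may be taken to be $0$. In case (S), the equation of a short row shows that
the row value is $y$ times the column value. The two values are not both
zero, since the largest coordinate is $1$. Rescale them to $X(0)$ and
$Y(0)$. The displayed equation and~\eqref{eq:Sdata} now give the formulas in
the table.

(ii) Apply Lemma~\ref{lem:perturb}, where $Z$ is the set of changed lines.
The right side of~\eqref{eq:perturb} is $O(1)$, and only boundedly many
cells lie in two changed lines. Let $v\in Z$ have limit coordinate $x$, let
$\lambda-td_v=(\varrho+o(1))n$, and let its degree in $G$ change by
$(\xi+o(1))n$. All but $o(n)$ of the changed pairs at $v$ have other
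coordinate $z+o(1)$, where $z=Y(0)$ for a row and $z=X(0)$ for a column.
These pairs and the term of $v$ contribute
\[
 n\Bigl(\xi w(x,z)+\frac{\xi^2(z+tx)^2}{\varrho-t\xi}\Bigr)+o(n)
\]
to the left side. The derivative of the bracket with respect to $\xi$ is
$w\bigl(\frac{\varrho x+\xi z}{\varrho-t\xi},z\bigr)$. The first argument is
the value of $X$ or $Y$ at the new length, and the length changes by
$\chi\xi$. So the bracket equals $\int_{a_j}^{a_j'}\omega_j$. The cells of
$E$ contribute $-\sum_{e\in E}\chi w(e)$.

(iii) On each of $V_1$ and $V_2$, the degree in $G$ is a constant plus
$\chi$ times the length, and the sum of the degrees is preserved. So
$\Delta_{\row}$ and $\Delta_{\col}$ are the changes in the sums of squared
degrees. Apply Lemma~\ref{lem:quadratic} with $z_2=Y(0)$, and with
$z_1=X(0)$ or $z_1=X(\hat b)$. The ratio of the coefficient $\eta$ of a
column to that of a row is $\theta_0$ or $\theta_1$, respectively.
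\end{proof}

\subsection{Proof of Lemma~\ref{lem:numerics}}

\begin{proof}
\textbf{Case (C).}
Since $\hat k\ge2\alpha/(1+\alpha^2)$, we have
\begin{equation}\label{eq:Cdata}
 \frac{t\hat b}{\hat k}\le\frac{1-\alpha}2=\frac1{2(1+t)},
\end{equation}
with equality when $\beta=\beta_\alpha$. Hence
$\omega_{\row}(\hat b)=tX(\hat b)^2\le4t/(1+\alpha)^2<1+t$. The mean of
$\omega_{\col}$ is $\omega_0+\varphi_{\col}(\hat k)/\hat k=1+t$. This proves
(i). The hypothesis of (ii) gives $q/\hat\lambda\le t^2/R$, which is the
conclusion.

The function $\Theta(u)=(\hat k-tu)/\bigl(t^2((1+t)\hat k-tu)\bigr)$ is
decreasing in $u/\hat k$. At $tu/\hat k=1/(2(1+t))$ it equals
\[
 \frac{1+2t}{t^2(2t^2+4t+1)}=1+\frac{(1+t)^2(1-2t^2)}{t^2(2t^2+4t+1)} .
\]
The value $t=1/\sqrt2$ corresponds to $\alpha=\sqrt2-1$. For $t>1/\sqrt2$,
\eqref{eq:Cdata} also gives $\hat b<\hat k$. This proves (iii) and (iv).

\smallskip
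\noindent\textbf{Case (S).}
We have $\omega_{\row}(\hat b)=-t$. By~\eqref{eq:Sdata}, the mean of
$\omega_{\col}$ is
\[
 -w(y,1)+(1-y)(t+y)=-(1+t)y(1+y).
\]
So (i) follows from~\eqref{eq:ybound}.

The hypothesis of (ii) reads
\[
 \frac{R+qt\hat b}{\hat\lambda}\ge\frac{q(t+y)^2}{(1+ty)^2}.
\]
Since $R+qt\hat b\le L$ and $\hat\lambda=L(1+ty)$, it implies
$2(t+y)^2\le1+ty$, and hence $2t^2<1$. Since
$\hat b/\hat\lambda=y/(1+ty)$, it also implies
\[
 \frac R{q\hat\lambda}-t^2
 \ge\frac{ty(1-2t^2)+y^2(1-t^2-t^4)}{(1+ty)^2}\ge0 .
\]
Thus $\theta_1\le1/q$.

Since $L>R$, the formula for $\Theta(u)$ is decreasing in $u\ge0$.
By~\eqref{eq:Sdata}, its value at $u=\hat b$ is
\[
 \frac{(t+y)^3}{y(1+ty)(1+t+t^2+ty)} .
\]
For $t\ge1/2$ this is decreasing on $0<y\le\alpha/(1+\alpha)=t/(1+2t)$,
because $(t+y)^3/y$ is decreasing for $y\le t/2$. For every $t$, at
$y=t/(1+2t)$ it equals
\[
 \frac{8t^2}{1+2t+2t^2}=1+\frac{6t^2-2t-1}{1+2t+2t^2}.
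\]
The positive root $t=(1+\sqrt7)/6$ of the numerator exceeds $1/2$, and it
corresponds to $\alpha=1/\sqrt7$. Finally, for $\alpha<1/\sqrt7$ we have
$\hat b\le1-\sqrt{1-\beta_\alpha}=2\alpha^2/(1+\alpha^2)<1/2$, so
$\hat b<\hat k$. This proves (iii) and (iv).
\end{proof}

\end{document}
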